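# A short proof of the convergence of the extremal process of the two-speed branching random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo proved that the maximum and the extremal process of a two-speed branching random walk converge in the fast and slow regimes. We give simpler proofs of both theorems at full strength. In the fast regime we quote no limit theorem about branching processes, only classical facts about sums of independent variables. The key observation is that a weighted integral of any subadditive functional of the population decreases with time. This replaces both the precise large deviation estimates and the truncated second moment argument of the original proof. In the slow regime we replace the barrier estimates by a short comparison with the maximum.

## 1. Results

Let $\mathcal L_1,\mathcal L_2$ be point processes on $\mathbb R$. Each has at least one point almost surely, and at least two with positive probability. Fix $t\in(0,1)$, and write throughout
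$$a=\lfloor tn\rfloor,\qquad b=n-a .$$
The two-speed branching random walk starts with one particle at $0$. Particles place their children, relative to their own position, according to independent copies of $\mathcal L_1$ for $a$ generations and then of $\mathcal L_2$ for $b$ generations. Write $V^{(n)}(u)$ for the position of particle $u$ and $|u|$ for its generation. For a centering $m_n$, the extremal process is
$$\mathcal E_n=\sum_{|u|=n}\delta_{V^{(n)}(u)-m_n}.$$

Let $V^i$ be the homogeneous branching random walk with law $\mathcal L_i$. Put $N^i_k=\sum_{|u|=k}\delta_{V^i(u)}$, and let $M^i_k=\max N^i_k$ be its largest atom. Define
$$\kappa_i(\theta)=\log \mathbb E\sum_{\ell\in\mathcal L_i}e^{\theta\ell},\qquad 
\kappa_i'(\theta)=\mathbb E\sum_{\ell\in\mathcal L_i}\ell e^{\theta\ell-\kappa_i(\theta)},\qquad 
\kappa_i''(\theta)=\mathbb E\sum_{\ell\in\mathcal L_i}(\ell-\kappa_i'(\theta))^2 e^{\theta\ell-\kappa_i(\theta)}.$$
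A point process is *non-lattice* if no set $x+y\mathbb Z$ contains it almost surely.

### Point measures

Let $\mathfrak N$ be the set of point measures on $\mathbb R$ that are finite on every half-line $(y,\infty)$. Write $\tau_x\mu$ for $\mu$ translated by $x$, and $\langle\mu,f\rangle=\int f\,d\mu$. Atoms are always counted with multiplicity.

For random elements of $\mathfrak N$, write $\mathcal E_n\Rightarrow\mathcal E$ if the masses of any finitely many half-lines $(y_i,\infty)$ converge jointly in law. This implies convergence in law for the vague topology, by uniform approximation of test functions by step functions. It also implies $\mathbb P(\max\mathcal E_n\le y)\to\mathbb P(\max\mathcal E\le y)$ for every $y$.

By the continuity theorem for Laplace transforms, $\mathcal E_n\Rightarrow\mathcal E$ holds if and only if $\mathbb Ee^{-\langle\mathcal E_n,\phi\rangle}\to\mathbb Ee^{-\langle\mathcal E,\phi\rangle}$ for every finite sum
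$$\phi=\sum_i\lambda_i\mathbf 1_{(y_i,\infty)},\qquad\lambda_i\ge0 .$$
The letter $\phi$ always denotes such a function, and we set $F_\phi(\mu)=1-e^{-\langle\mu,\phi\rangle}$.

A *decoration* is a random $D\in\mathfrak N$ with $\max D=0$. Given a random $\Lambda\in(0,\infty)$, take a Poisson process of intensity $\Lambda\theta e^{-\theta x}dx$, and replace each point $x$ by an independent copy of $D$ translated by $x$. We call the result $\mathrm{DPP}(\Lambda,\theta,D)$. This process $\mathcal E$ belongs to $\mathfrak N$ and has no fixed atoms. The exponential formula for Poisson processes gives
$$\mathbb Ee^{-\langle\mathcal E,\phi\rangle}=\mathbb E\exp\Big(-\Lambda\int_{\mathbb R}\theta e^{-\theta y}\,\mathbb EF_\phi(\tau_yD)\,dy\Big).\tag{1}$$

### The theorems

**Theorem 1 (fast regime).** *Let $\theta>0$. For $i=1,2$, assume that $\kappa_i(\theta)<\infty$, that $\kappa_i''(\theta)\in(0,\infty)$, and that $\mathbb E[X\log_+X]<\infty$, where $X=\sum_{\ell\in\mathcal L_i}e^{\theta\ell}$. Assume that at least one of $\mathcal L_1,\mathcal L_2$ is non-lattice, and that*
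$$\theta\kappa_1'(\theta)<\kappa_1(\theta),\qquad t[\theta\kappa_1'(\theta)-\kappa_1(\theta)]+(1-t)[\theta\kappa_2'(\theta)-\kappa_2(\theta)]=0 .$$
*Put $m_n=\theta^{-1}\big(a\kappa_1(\theta)+b\kappa_2(\theta)-\frac12\log n\big)$. Then:*

*(a) The limit $W=\lim_k\sum_{|u|=k}e^{\theta V^1(u)-k\kappa_1(\theta)}$ lies in $(0,\infty)$ almost surely.*

*(b) The numbers $\rho_k=\mathbb Ee^{\theta M^2_k-k\kappa_2(\theta)}$ decrease to a limit $\rho>0$. Under the probability with density proportional to $e^{\theta M_k^2}$, the measure $\tau_{-M^2_k}N^2_k$ converges vaguely in law to a decoration $D$.*

*(c) We have $\mathcal E_n\Rightarrow\mathrm{DPP}(C_{\rm f}W,\theta,D)$, where*
$$C_{\rm f}=\frac{\rho}{\theta\sqrt{2\pi\,(t\kappa_1''(\theta)+(1-t)\kappa_2''(\theta))}} .$$
*In particular, $\mathbb P(\max\mathcal E_n\le y)\to\mathbb E\exp(-C_{\rm f}We^{-\theta y})$ for every $y$.*

**Theorem 2 (slow regime).** *Let $0<\theta_1<\theta_2$. For $i=1,2$, assume that $\mathcal L_i$ is non-lattice, that $\theta_i\kappa_i'(\theta_i)=\kappa_i(\theta_i)<\infty$, that $\kappa_i''(\theta_i)\in(0,\infty)$, and that*
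$$\mathbb E[X(\log_+X)^2]+\mathbb E[\tilde X\log_+\tilde X]<\infty,\quad\text{where } X=\sum_{\ell\in\mathcal L_i}e^{\theta_i\ell},\quad\tilde X=\sum_{\ell\in\mathcal L_i}\max(-\ell,0)e^{\theta_i\ell}.$$
*Put $m^i_k=k\kappa_i'(\theta_i)-\frac{3}{2\theta_i}\log k$ and $m_n=m^1_a+m^2_b$. Then $\mathcal E_n\Rightarrow\mathcal E$, where $\mathcal E$ is defined in (15). For some $C_{\rm s}\in(0,\infty)$ and every $y$,*
$$\mathbb P(\max\mathcal E_n\le y)\to\mathbb E\exp(-C_{\rm s}Z^1e^{-\theta_1y}),$$
*where $Z^1>0$ is the limit of the derivative martingale of $V^1$.*

### Previous work

Fang and Zeitouni [8] found the logarithmic corrections for Gaussian steps, and Mallein [16] proved tightness for general laws. Bovier and Hartung [4] proved the analogues of both theorems for branching Brownian motion. Theorems 1 and 2 are due to Luo [12, Theorems 1.1 and 1.2], who assumes that both laws are non-lattice. I know of no other proof for branching random walks. Chataignier and Luo [5] have since treated the maximum in the boundary case $\theta_1=\theta_2$, which is not considered here.

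Luo's proof of Theorem 1 has four main ingredients:

- precise large deviation and conditional limit theorems for $M_k^2$, which are the subject of a separate paper [13];
- an extension of these to a joint limit, uniform over a window of width $\sqrt n$ [12, Proposition 3.3 and Lemma 3.4];
- a central limit theorem for the additive martingale, proved by two truncations and a second moment computation [12, Theorem 2.3 and Lemmas 2.4–2.7];
- a localization of the ancestors of extremal particles [12, Lemma 3.2].

### What is new

The proof of Theorem 1 in Section 2 needs none of these four ingredients. The constant and the decoration come from monotone limits. The same monotonicity bounds the main error term in $L^1(dx)$, and the first stage averages this error over space, so no uniform large deviation asymptotics are needed. Only one of the two laws has to be non-lattice.

Section 3 is not needed for Theorem 1. It checks, without using [13], that our constant and decoration are those of [12].

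In Theorem 2 the limit is built from the homogeneous limit processes. Like Luo, we therefore quote the Aïdékon–Madaule theorem and tail bounds for the homogeneous maximum. The gain here is smaller: Section 4 replaces the barrier estimates in [12, Lemma 4.2] by a direct comparison.

Several ideas have precedents.

- Inequality (5) is Lyons' proof [14] of Biggins' theorem [3]. Reading an ancestral line backwards, as in (6), is used in [2, 13].
- Comparing a solution of decreasing mass with the linear flow started at a late time is a familiar device for heat equations with absorption; see, for example, [7].
- Constants given by weighted integrals of Fisher–KPP solutions occur in [4]. Conditioning on the first generations goes back to Lalley and Sellke [11].
- Bounding level sets through the maximum, as in Lemma 8, is in the spirit of Ding and Zeitouni [6].

## 2. Proof of Theorem 1

### 2.1 Normalization and random walk facts

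Replace each displacement $\ell$ of $\mathcal L_i$ by $\theta\ell-\kappa_i(\theta)$. This multiplies the atoms of $\mathcal E_n$ by $\theta$. So we may assume that
$$\theta=1,\qquad\kappa_1(1)=\kappa_2(1)=0,\qquad m_n=-s_n,\quad\text{where } s_n=\tfrac12\log n .$$
Then $W^i_k=\sum_{|u|=k}e^{V^i(u)}$ is a nonnegative martingale of mean one. We omit the index $i$ in statements that hold for both laws.

Let $X=\sum_{\ell\in\mathcal L}e^\ell$. Let $(\xi_j,X_j)_{j\ge1}$ be i.i.d. pairs with
$$\mathbb Ef(\xi_1,X_1)=\mathbb E\sum_{\ell\in\mathcal L}e^\ell f(\ell,X),$$
and put $S_k=\xi_1+\dots+\xi_k$. Write $u_j$ for the ancestor of $u$ in generation $j$, and $X(w)$ for the value of $X$ at the reproduction of $w$. Induction on $k$ gives the many-to-one formula: for $f\ge0$,
$$\mathbb E\sum_{|u|=k}e^{V(u)}f\big((V(u_j),X(u_{j-1}))_{1\le j\le k}\big)=\mathbb Ef\big((S_j,X_j)_{1\le j\le k}\big).\tag{2}$$

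Take the two walks $S^1,S^2$ independent. Their steps have means $d_i=\kappa_i'(1)$ and variances $\sigma_i^2=\kappa_i''(1)\in(0,\infty)$, with
$$d_1<0<d_2,\qquad td_1+(1-t)d_2=0.$$
At least one of them is non-lattice. We need two facts. The first is the Kolmogorov–Rogozin concentration inequality [10, Chapter III], valid for any nondegenerate step law:
$$\sup_y\mathbb P(S_k\in[y,y+1])\le C/\sqrt k\qquad(k\ge1).\tag{3}$$
The second is that, for fixed $j,k$ and every bounded interval $I$,
$$\sqrt n\,\mathbb P(s_n+S^1_{a-k}+S^2_{b-j}\in I)\to\gamma|I|,\qquad\gamma=\big(2\pi(t\sigma_1^2+(1-t)\sigma_2^2)\big)^{-1/2}.\tag{4}$$

To see (4), recall Stone's local limit theorem [19]. For a non-lattice walk with finite step variance $\sigma^2$,
$$\sqrt r\,\mathbb P(S_r-\mathbb ES_r\in z+I)-|I|\,g_\sigma(z/\sqrt r)\to0\quad\text{uniformly in }z,$$
where $g_\sigma$ is the $\mathcal N(0,\sigma^2)$ density. Apply this to a non-lattice one of our two walks, conditionally on the other, and apply the central limit theorem to the other. The sum in (4) has mean $O(\log n)$. So the limit is $|I|$ times the value at $0$ of the convolution of two centered Gaussian densities, of variances $t\sigma_1^2$ and $(1-t)\sigma_2^2$. That value is $\gamma$.

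### 2.2 The signs of the two drifts

**Lemma 3.** *For either law, $k\ge1$ and $\varepsilon>0$,*
$$\mathbb E[W_k(1\wedge\varepsilon W_k)]\le\mathbb E\Big[1\wedge\varepsilon\sum_{j=1}^ke^{S_{j-1}}X_j\Big],\tag{5}$$
$$\mathbb Ee^{M_k}\ge\mathbb E\Big[\Big(\sum_{j=1}^ke^{-S_j}X_j\Big)^{-1}\Big].\tag{6}$$

*Proof.* Label generation $k$ by $\mathbb N^k$, with $e^{V(u)}=0$ for absent particles. Fix a label $u$, and let $\mathcal G_u$ be generated by the reproductions of $u_0,\dots,u_{k-1}$. The subtrees that branch off this line are independent of $\mathcal G_u$, and their martingales have mean one. Hence
$$\mathbb E[W_k\mid\mathcal G_u]=e^{V(u)}+\sum_{j=1}^k\big(e^{V(u_{j-1})}X(u_{j-1})-e^{V(u_j)}\big)\le\sum_{j=1}^ke^{V(u_{j-1})}X(u_{j-1}).$$
Write $W_k(1\wedge\varepsilon W_k)=\sum_ue^{V(u)}(1\wedge\varepsilon W_k)$. Apply Jensen's inequality given $\mathcal G_u$ to each term, and then (2). This gives (5).

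Also $e^{M_k}\ge\sum_ue^{2V(u)}/W_k$. The same two steps, with the convex function $1/x$, give
$$\mathbb Ee^{M_k}\ge\mathbb E\Big[\Big(\sum_{j=1}^ke^{-(S_k-S_{j-1})}X_j\Big)^{-1}\Big].$$
Reversing the order of the $k$ pairs $(\xi_j,X_j)$ gives (6). ∎

Since $\mathbb E\log_+X_1=\mathbb E[X\log_+X]<\infty$, we have $\log_+X_j=o(j)$ almost surely. By the law of large numbers, $\sum_{j\ge1}e^{S_{j-1}}X_j$ is almost surely finite for the first law, and $\sum_{j\ge1}e^{-S_j}X_j$ is almost surely finite for the second. Lemma 3 therefore gives
$$\omega(\varepsilon):=\sup_{k\ge0}\mathbb E[W^1_k(1\wedge\varepsilon W^1_k)]\xrightarrow[\varepsilon\to0]{}0,\qquad\qquad\inf_k\rho_k>0.\tag{7}$$
Note that $1\wedge\varepsilon\le\omega(\varepsilon)\le1$.

By (7), $(W_k^1)$ is uniformly integrable, so $q=\mathbb P(W=0)<1$. If $W=0$, then the martingale limit vanishes in the subtree of every child of the root. Thus $q\le\mathbb Eq^{\mathcal L_1(\mathbb R)}$. The right side is less than $q$ when $0<q<1$, so $q=0$. This proves (a).

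### 2.3 A decreasing mass

Call a measurable map $F:\mathfrak N\to[0,1]$ *admissible* if it has the following properties.

- **(A1)** $F(\sum_i\mu_i)\le\sum_iF(\mu_i)$ whenever the countable sum lies in $\mathfrak N$.
- **(A2)** $F(\tau_x\mu)$ is nondecreasing in $x$.
- **(A3)** $F(0)=0$, and for some $A$, $F(\mu)$ depends only on the restriction of $\mu$ to $[-A,\infty)$.

Each $F_\phi$ is admissible. For continuous, compactly supported $f\ge0$, so is
$$G_f(\mu)=\mathbf 1_{\{\max\mu\ge0\}}\exp\big(-\langle\tau_{-\max\mu}\,\mu,f\rangle\big),\qquad G_f(0)=0.$$
For (A1), observe that $G_f(\sum_i\mu_i)\le G_f(\mu_{i_0})$ if $\mu_{i_0}$ contains the largest atom of the sum.

For admissible $F$, define
$$p_k(x)=\mathbb EF(\tau_xN^2_k),\qquad v_k(x)=e^{-x}p_k(x),\qquad c_k=c_k(F)=\int_{\mathbb R}v_k(x)\,dx .$$
Let $Pg(x)=\mathbb Eg(x+S^2_1)$.

**Lemma 4.** *The numbers $c_k$ are finite and decrease to a limit $c=c(F)$. For $0\le j\le k$,*
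$$v_k\le P^{k-j}v_j,\qquad\int_{\mathbb R}(P^{k-j}v_j-v_k)\,dx=c_j-c_k.\tag{8}$$
*Moreover, $K:=\sup_n\sqrt n\,\sup_x v_b(x)<\infty$.*

*Proof.* Split generation $k$ according to the ancestors in generation $k-j$. By (A1) and (2),
$$p_k(x)\le\mathbb E\sum_{|u|=k-j}p_j(x+V^2(u))=e^xP^{k-j}v_j(x).$$
By (A3), $v_0(x)\le e^{-x}\mathbf 1_{\{x\ge-A\}}$, so $c_0<\infty$. Since $P$ preserves Lebesgue integrals, the monotonicity and (8) follow. Finally, by (3),
$$v_b(x)\le P^bv_0(x)\le\frac C{\sqrt b}\sum_{i\ge0}e^{A-i},$$
and $b\ge(1-t)n$. ∎

**Lemma 5.** *Part (b) of Theorem 1 holds, and*
$$c(F_\phi)=\rho\int_{\mathbb R}e^{-y}\,\mathbb EF_\phi(\tau_yD)\,dy.\tag{9}$$

*Proof.* Let $D_k$ have the law of $\tau_{-M^2_k}N^2_k$ under $\rho_k^{-1}e^{M^2_k}\,d\mathbb P$. The substitution $y=x+M^2_k$ gives
$$c_k(F)=\rho_k\int_{\mathbb R}e^{-y}\,\mathbb EF(\tau_yD_k)\,dy.\tag{10}$$
In particular, $c_k(G_f)=\rho_k\,\mathbb Ee^{-\langle D_k,f\rangle}$. With $f=0$, Lemma 4 shows that $\rho_k$ decreases to a limit $\rho$, which is positive by (7). It then shows that $\mathbb Ee^{-\langle D_k,f\rangle}$ converges for every $f$.

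The sequence $(D_k)$ is vaguely tight, because
$$\mathbb E\int e^x\,D_k(dx)=\mathbb EW_k^2/\rho_k\le1/\rho .$$
So $D_k$ converges vaguely in law to a point process $D$. Having an atom at $0$ and none in $(0,\infty)$ is a closed condition, so $D$ is a decoration.

For Lebesgue-almost every $y$, the process $\tau_yD$ almost surely has no atom at a jump of $\phi$. For such $y$ we have $\mathbb EF_\phi(\tau_yD_k)\to\mathbb EF_\phi(\tau_yD)$, since all the $D_k$ live on $(-\infty,0]$. The integrand in (10) is at most $e^{-y}\mathbf 1_{\{y\ge-A\}}$, so dominated convergence gives (9). ∎

### 2.4 The first moment

Fix an admissible $F$ and an integer $k\ge0$. For large $n$, put
$$T_n=s_n+S^1_{a-k},\qquad h_n(x)=\sqrt n\,\mathbb Ev_b(x+T_n)\in[0,K].$$

**Lemma 6.** *For every $x$, $h_n(x)\to\gamma c$ as $n\to\infty$.*

*Proof.* Fix $j$ and an interval $I$ of length at most $1$. By (8), for large $n$,
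$$v_b=P^{b-j}v_j-r_n,\qquad r_n\ge0,\qquad\int r_n\le c_j-c .$$
Fubini's theorem gives
$$\int_Ih_n=\int v_j(y)\,\sqrt n\,\mathbb P(T_n+S^2_{b-j}\in y-I)\,dy-\int r_n(y)\,\sqrt n\,\mathbb P(T_n\in y-I)\,dy .$$
By (3) applied to $S^1_{a-k}$, both probabilities are at most $C'/\sqrt n$, with $C'$ independent of $y$, $j$ and $n$. So the first integral tends to $\gamma|I|c_j$, by (4) and dominated convergence. The second lies in $[0,C'(c_j-c)]$. Letting $n\to\infty$ and then $j\to\infty$ shows that $\int_Ih_n\to\gamma c|I|$.

By (A2), $e^xh_n(x)=\sqrt n\,\mathbb E[e^{-T_n}p_b(x+T_n)]$ is nondecreasing in $x$. Hence, for $0<\delta\le1$,
$$\frac{e^{-\delta}}{\delta}\int_{x-\delta}^xh_n\le h_n(x)\le\frac{e^{\delta}}{\delta}\int_x^{x+\delta}h_n .$$
Let $n\to\infty$ and then $\delta\to0$. ∎

### 2.5 Proof of (c)

Take $F=F_\phi$, and put $\lambda=\gamma c(F_\phi)$. Lemma 6 shows that $\lambda\le K$. Fix $k$. The branching property at generations $k$ and $a$ gives
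$$\mathbb Ee^{-\langle\mathcal E_n,\phi\rangle}=\mathbb E\prod_{|u|=k}\big(1-U_n(V^1(u))\big),$$
where
$$U_n(x)=1-\mathbb E\prod_{|w|=a-k}\big(1-p_b(x+s_n+V^1(w))\big).$$
Let $Y=\sum_{|w|=a-k}p_b(x+s_n+V^1(w))$. Since $e^{s_n}=\sqrt n$, Lemma 4 and (2) give
$$Y\le Ke^xW^1_{a-k},\qquad\mathbb EY=e^xh_n(x).$$
For numbers $z_i\in[0,1]$ with finite sum $z$,
$$z-z(1\wedge z)\le1-e^{-z}\le1-\prod_i(1-z_i)\le z .$$
Therefore
$$h_n(x)-K\omega(Ke^x)\le e^{-x}U_n(x)\le h_n(x).$$
Using $\omega(\varepsilon)\ge1\wedge\varepsilon$, we likewise get
$$\lambda-K\omega(Ke^x)\le e^{-x}\big(1-e^{-\lambda e^x}\big)\le\lambda .$$
Subtracting,
$$\big|1-U_n(x)-e^{-\lambda e^x}\big|\le e^x\big(|h_n(x)-\lambda|+K\omega(Ke^x)\big).$$

Now $e^{-\lambda W^1_k}=\prod_{|u|=k}\exp(-\lambda e^{V^1(u)})$. Two products of numbers in $[0,1]$ differ by at most the sum of the absolute differences of their factors. So, by (2),
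$$\big|\mathbb Ee^{-\langle\mathcal E_n,\phi\rangle}-\mathbb Ee^{-\lambda W^1_k}\big|\le\mathbb E|h_n(S^1_k)-\lambda|+K\,\mathbb E\,\omega\big(Ke^{S^1_k}\big).$$
The first term tends to $0$ as $n\to\infty$, by Lemma 6 and bounded convergence. The second does not depend on $n$. It tends to $0$ as $k\to\infty$, by (7) and because $S_k^1\to-\infty$. Hence
$$\mathbb Ee^{-\langle\mathcal E_n,\phi\rangle}\to\mathbb Ee^{-\gamma c(F_\phi)W}.$$
By (1) and (9), this is the Laplace functional of $\mathrm{DPP}(\gamma\rho W,1,D)$. In the original units $\sigma_i^2=\theta^2\kappa_i''(\theta)$, so $\gamma\rho=C_{\rm f}$. Theorem 1 is proved. ∎

## 3. The constant and the decoration agree with Luo's

In [12], the constant $\rho$ (there called $C_2$) and the decoration are defined by the two limits below, which were established in [13]. We derive them from Section 2.

**Proposition 7.** *In the setting of Theorem 1, suppose that $\mathcal L_2$ is non-lattice. Then*
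$$\mathbb P\big(M^2_n\ge n\kappa_2'(\theta)\big)\sim\frac{\rho\;e^{-n(\theta\kappa_2'(\theta)-\kappa_2(\theta))}}{\theta\sqrt{2\pi\kappa_2''(\theta)\,n}} .$$
*Conditionally on this event, $\tau_{-M_n^2}N_n^2$ converges vaguely in law to $D$.*

*Proof.* Keep the normalization of Section 2, and put $x_n=-nd_2$ and $\gamma_2=(2\pi\sigma_2^2)^{-1/2}$. Take $F=G_f$, so that $c=\rho\,\mathbb Ee^{-\langle D,f\rangle}$ and
$$v_n(x_n)=e^{nd_2}\,\mathbb E\big[\mathbf 1_{\{M_n^2\ge nd_2\}}\exp(-\langle\tau_{-M_n^2}N_n^2,f\rangle)\big].$$
Both claims follow if $\sqrt n\,v_n(x_n)\to\gamma_2c$ for every $f$.

The proof of Lemma 6 applies unchanged when $T_n$ is $x_n$ plus an independent copy of $S^2_a$, with Stone's theorem in place of (4). It gives
$$\sqrt n\,P^av_b(x_n)\to\gamma_2c.\tag{11}$$

It remains to compare $P^av_b$ with $v_n$. Write $\tau_xN_n^2=\sum_{|u|=a}\nu_u$, where $\nu_u$ consists of the descendants of $u$. By (A3),
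$$F\Big(\sum_u\nu_u\Big)\ge\sum_uF(\nu_u)\,\mathbf 1\{\nu_w([-A,\infty))=0\text{ for all }w\ne u\},$$
since at most one term on the right is nonzero, and such a term equals the left side.

Given the first $a$ generations, the $\nu_u$ are independent. By Markov's inequality, each indicator vanishes with conditional probability at most $1\wedge e^{A+x}W^2_a$. Also $\sum_{|u|=a}p_b(x+V^2(u))$ has mean $e^xP^av_b(x)$ and is at most $Ke^xW_a^2/\sqrt n$. Together with (8), this yields
$$0\le\sqrt n\,\big(P^av_b(x)-v_n(x)\big)\le K\,\mathbb E\big[W_a^2\,(1\wedge e^{A+x}W_a^2)\big].$$
At $x=x_n$ the right side tends to $0$ by (5), because for the second law $\sum_{j\le a}e^{S_{j-1}}X_j\le e^{tnd_2+o(n)}$ almost surely. With (11), this completes the proof. ∎

## 4. Proof of Theorem 2

We return to the original units, and put $\mathcal E^i_k=\tau_{-m^i_k}N^i_k$. Under the assumptions of Theorem 2, the following results on homogeneous walks are known.

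**Convergence** (Aïdékon [1]; Madaule [15, Theorem 1.1]; see [18, Fact 1.1] for this form). The derivative martingale
$$\sum_{|u|=k}\big(k\kappa_i'(\theta_i)-V^i(u)\big)e^{\theta_iV^i(u)-k\kappa_i(\theta_i)}$$
converges almost surely to a limit $Z^i\in(0,\infty)$. There are a constant $C_i>0$ and a decoration $D^i$ such that
$$\mathcal E^i_k\to\mathcal E^i_\infty:=\mathrm{DPP}(C_iZ^i,\theta_i,D^i)\quad\text{vaguely in law.}\tag{12}$$

**Tails of the maximum** (Hu [9, Lemma 4.4]; Mallein [17, Theorem 4.1]). There is a constant $C$ such that, for all $k\ge1$,
$$\mathbb P(\max\mathcal E^i_k>x)\le C(1+x)e^{-\theta_ix}\qquad(x\ge0),\tag{13}$$
$$\mathbb P(\max\mathcal E^i_k>x)\ge C^{-1}e^{-\theta_ix}\qquad(0\le\theta_ix\le\sqrt k).\tag{14}$$

These sources work, up to sign, with the displacements $\theta_i\ell-\kappa_i(\theta_i)$. Their moment conditions follow from ours: the change multiplies $X$ by a constant, and the new $\tilde X$ is at most a constant times $X+\tilde X$.

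Events of the form $\{\mu((x,\infty))>r\}$ are vaguely open. So upper bounds on their probabilities, such as (13), also hold for $k=\infty$.

The next lemma shows that only particles near $m_a^1$ matter at the change of speed. The reason is that too many particles at a given level would soon produce an unusually large maximum.

**Lemma 8.** *Let $\beta>\theta_1$, and put $\Delta_k(B)=\sum_{x\in\mathcal E^1_k,\,|x|>B}e^{\beta x}$. Then*
$$\sup_{1\le k\le\infty}\mathbb E[1\wedge\Delta_k(B)]\to0\qquad\text{as }B\to\infty.$$

*Proof.* Choose $\varepsilon>0$ and $\alpha$ with $(1+2\varepsilon)\theta_1<\alpha<\beta$. Let $j$ be a large integer and $r=j^3$. For all finite $k$,
$$m^1_{k+r}\le m^1_k+m^1_r+\tfrac3{2\theta_1}\log r\le m^1_k+m^1_r+\varepsilon j .$$
Consider a particle of generation $k$ above $m^1_k-j$. By (14), with probability at least $C^{-1}e^{-\theta_1(1+2\varepsilon)j}\ge e^{-\alpha j}$, it has a descendant $r$ generations later above
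$$m^1_k-j+m^1_r+(1+2\varepsilon)j\ge m^1_{k+r}+\varepsilon j .$$
Different particles evolve independently. So, by (13),
$$(1-e^{-1})\,\mathbb P\big(\mathcal E^1_k((-j,\infty))>e^{\alpha j}\big)\le\mathbb P(\max\mathcal E^1_{k+r}>\varepsilon j)\le C(1+\varepsilon j)e^{-\theta_1\varepsilon j}.$$
The resulting bound is summable in $j$, is uniform in $k$, and extends to $k=\infty$.

Let $B$ be a large integer. Outside an event whose probability tends to $0$ as $B\to\infty$, uniformly in $k$, we thus have $\max\mathcal E_k^1\le B$ and $\mathcal E^1_k((-j,\infty))\le e^{\alpha j}$ for all $j>B$. In that case $\Delta_k(B)\le\sum_{j>B}e^{\alpha j-\beta(j-1)}$, which tends to $0$. ∎

**The limit process.** Attach an independent copy $\mathcal E^{2,x}_\infty$ of $\mathcal E^2_\infty$ to each atom $x$ of $\mathcal E^1_\infty$, and define
$$\mathcal E=\sum_{x\in\mathcal E^1_\infty}\tau_x\mathcal E^{2,x}_\infty.\tag{15}$$
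Fix $\beta\in(\theta_1,\theta_2)$. By (13), for each $y$ there is a constant $C_y$ such that
$$\mathbb P(x+\max\mathcal E^2_k>y)\le C_ye^{\beta x}\qquad(x\in\mathbb R,\ 1\le k\le\infty).\tag{16}$$
Lemma 8 gives $\sum_{x\in\mathcal E^1_\infty}e^{\beta x}<\infty$ almost surely. By the Borel–Cantelli lemma, conditionally on $\mathcal E^1_\infty$, only finitely many terms of (15) charge $(y,\infty)$. Hence $\mathcal E\in\mathfrak N$ almost surely.

**Convergence.** Put $g_k(x)=\mathbb EF_\phi(\tau_x\mathcal E^2_k)$ for $k\le\infty$. By the branching property at generation $a$, and by (15),
$$\mathbb Ee^{-\langle\mathcal E_n,\phi\rangle}=\mathbb E\prod_{x\in\mathcal E^1_a}(1-g_b(x)),\qquad\mathbb Ee^{-\langle\mathcal E,\phi\rangle}=\mathbb E\prod_{x\in\mathcal E^1_\infty}(1-g_\infty(x)).$$
By (16), $g_k(x)\le C_\phi e^{\beta x}$. Deleting the factors with $|x|>B$ therefore changes the two products by at most $1\wedge C_\phi\Delta_a(B)$ and $1\wedge C_\phi\Delta_\infty(B)$ respectively. By Lemma 8, it suffices to prove convergence with both products restricted to $[-B,B]$, for fixed $B$.

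The process $\mathcal E^2_\infty$ has no fixed atoms. So $g_\infty$ is continuous, and (12) and (13) give $g_k\to g_\infty$ pointwise. These functions are nondecreasing, so the convergence is uniform on $[-B,B]$. Since $\mathcal E^1_a([-B,B])$ is tight, we may replace $g_b$ by $g_\infty$.

Finally, the bounded map
$$\mu\mapsto\prod_{x\in\mu,\,|x|\le B}(1-g_\infty(x))$$
is vaguely continuous at every $\mu$ with no atom at $\pm B$. This holds almost surely for $\mathcal E^1_\infty$, so (12) yields $\mathcal E_n\Rightarrow\mathcal E$.

**The maximum.** Let $H$ be the supremum of the atoms of $\sum_{x\in D^1}\tau_x\mathcal E^{2,x}_\infty$, again with independent copies. Group the terms of (15) according to the Poisson points of $\mathcal E^1_\infty$. This gives
$$\begin{aligned}\mathbb P(\max\mathcal E\le y)&=\mathbb E\exp\Big(-C_1Z^1\int\theta_1e^{-\theta_1x}\,\mathbb P(x+H>y)\,dx\Big)\\&=\mathbb E\exp(-C_{\rm s}Z^1e^{-\theta_1y}),\end{aligned}$$
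where
$$C_{\rm s}=C_1\int\theta_1e^{\theta_1s}\,\mathbb P(H>s)\,ds=C_1\,\mathbb Ee^{\theta_1H}.$$
This is the constant of [12]. It is positive because $H>-\infty$. It is finite because $\max\mathcal E<\infty$ and $Z^1>0$ almost surely. Theorem 2 is proved. ∎
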